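\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\SCS}{\mathsf{SCS}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}

\title{Sharp Asymptotics of Batch Optimization for DNA Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In array-based DNA synthesis, a pool of $M$ strands of length $n$ is split into $k$ equal batches, and each batch costs the length of its shortest common supersequence. Makarychev, R\'acz, Rashtchian, and Yekhanin found the leading term of the optimal cost of a random pool and bounded the second-order term.

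We determine the second-order term together with its constants. For unconstrained strands and every $k\ge1$, the optimal cost is
\[
2.5nk+(1+o(1))\sqrt{2.5\,n\log(M/\sqrt n)}-(1+o(1))\,k\sqrt{n\log k}.
\]
For strands without homopolymers and $k\to\infty$, it is $2nk-(1+o(1))\,k\sqrt{(4/3)\,n\log k}$. Both formulas hold for all subexponential pools whose batches have at least $n^{1/2+\eps}$ strands, and both are attained by efficient algorithms. The exponent $1/2$ cannot be lowered. The algorithms use reference strands that switch between $(\mathtt{ACGT})^*$ and its reverse, and the lower bounds show that a useful reference strand can break periodicity only rarely.
\end{abstract}

\section{Introduction}

Synthetic DNA is a dense and durable storage medium, but writing data into it is expensive. An array-based synthesizer grows many strands at once. It reads a \emph{reference strand} letter by letter and appends the current letter to any chosen subset of the strands. The reference must therefore contain every strand as a subsequence, and its length measures the cost of the run.

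A large file needs many runs, and one may choose which strands share a run. Makarychev, R\'acz, Rashtchian, and Yekhanin~\cite{MRRY} asked how much this choice can save. Since stored data is usually randomized, they studied random strands, either unconstrained or without homopolymers (equal adjacent letters). Their algorithms use one or two periodic references. We show that a larger family of references saves asymptotically more, and that no other method improves on this saving.

\subsection{Problem statement}

We use the model of~\cite{MRRY}. The pool $\cS$ consists of $M$ independent uniform samples from one of two sets.
\begin{enumerate}
\item \emph{Unconstrained strands:} all words in $\{\mathtt A,\mathtt C,\mathtt G,\mathtt T\}^n$.
\item \emph{Strands without homopolymers:} those words in which adjacent letters always differ.
\end{enumerate}
Strands are counted with multiplicity. The cost of a batch $\cB$ is the length $\SCS(\cB)$ of its shortest common supersequence. Given a divisor $k$ of $M$, put $b:=M/k$ and
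\[
\cost(\cS):=\min\sum_{j=1}^k\SCS(\cB_j),
\]
where the minimum is over partitions of $\cS$ into $k$ batches of size $b$. Throughout, $M$ and $k$ are functions of $n$, logarithms are natural, and \emph{with high probability} (w.h.p.) means with probability tending to $1$ as $n\to\infty$.

\begin{example}
The batch $\{\mathtt{ACGTGCAT},\mathtt{AGTGCATG}\}$ needs $19$ letters of $(\mathtt{ACGT})^*$ or $17$ letters of $(\mathtt{TGCA})^*$. The reference $\mathtt{ACGTGCATG}$ changes direction once and prints it in $9$ steps.
\end{example}

\subsection{Main results for multiple batches}

Theorems 1.1 and 1.2 of~\cite{MRRY} show that, for $M\ge10n^2\log n$ and $3\le k\le\frac1{10}\sqrt{\log M/\log\log M}$, w.h.p.
\begin{align*}
2nk-O(k\sqrt{n\log k})\le\cost(\cS)&\le2nk-\Omega(k\sqrt n)&&\text{without homopolymers,}\\
\cost(\cS)&=2.5nk+\Theta(\sqrt{n\log M})&&\text{for unconstrained strands, if }M\le e^n.
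\end{align*}
Their upper bounds extend to $k\le\frac14\sqrt{M/\log M}$. They also show that at most $O(k\sqrt{n\log k})$ can be saved on the leading term when $k\le\sqrt{M/(24n)}$.

We close the gap of $\sqrt{\log k}$, widen the range of parameters, and find the constants. The size of the pool enters through $\Lambda:=\log(M/\sqrt n)$. For statements involving $\Lambda$ we assume that
\begin{equation}\label{eq:pool}
\Lambda/\log\log n\to\infty\qquad\text{and}\qquad\Lambda=o(n).
\end{equation}
This holds whenever $n^{1/2+\eps}\le M\le e^{o(n)}$.

\begin{theorem}[Upper bounds]\label{thm:ub}
Fix $\eps>0$. The following bounds hold w.h.p., and batches and references attaining them can be found in time polynomial in $n$ and $M$.
\begin{enumerate}
\item \emph{\textbf{(Strands without homopolymers)}} If $k\to\infty$ and $\log k=o(n)$, then
\[
\cost(\cS)\le2nk-(1-\eps)\,k\sqrt{\tfrac43\,n\log k}.
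\]
\item \emph{\textbf{(Unconstrained strands)}} If \eqref{eq:pool} holds, then for any $k\ge1$,
\[
\cost(\cS)\le2.5nk+(1+\eps)\sqrt{2.5\,n\Lambda}-(1-\eps)\,k\sqrt{n\log k}.
\]
\end{enumerate}
\end{theorem}

Each of these constants is optimal.

\begin{theorem}[Lower bounds]\label{thm:lb}
Fix $\eps>0$ and suppose that $b\ge\sqrt n\log n$. The following bounds hold w.h.p.
\begin{enumerate}
\item \emph{\textbf{(Strands without homopolymers)}} If $k\to\infty$ and $\log k=o(n)$, then
\[
\cost(\cS)\ge2nk-(1+\eps)\,k\sqrt{\tfrac43\,n\log k}.
\]
\item \emph{\textbf{(Unconstrained strands)}} If \eqref{eq:pool} holds, then for any $k\ge1$,
\[
\cost(\cS)\ge2.5nk+(1-\eps)\sqrt{2.5\,n\Lambda}-(1+\eps)\,k\sqrt{n\log k}.
\]
\end{enumerate}
\end{theorem}

In the range treated in~\cite{MRRY}, the second-order terms of the two models have opposite signs. Our theorems locate the end of this separation. For unconstrained strands, $\cost(\cS)-2.5nk$ changes sign at $k=(1+o(1))\sqrt{5\Lambda/\log\Lambda}$. For much larger $k$, the savings in the two models differ only by the factor $2/\sqrt3$.

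The next result treats a constant number of batches without homopolymers. Let $\Phi$ be the standard normal distribution function and let $z_k:=\Phi^{-1}(1-1/k)$. Define $\gamma_2:=0$, $\gamma_3:=z_3$, and $\gamma_k:=\gamma_{k-2}+2z_k$ for $k\ge4$.

\begin{theorem}[Few batches]\label{thm:fixed}
Fix $k\ge2$ and $\eps>0$, and let $M/(\sqrt n\log n)\to\infty$. For strands without homopolymers, w.h.p.
\[
\gamma_k-\eps\le\frac{2nk-\cost(\cS)}{\sqrt{2n/3}}\le(k-2)z_k+\eps.
\]
\end{theorem}

The constants $\gamma_k$ and $(k-2)z_k$ coincide for $k=2,3,4$, and both are asymptotic to $k\sqrt{2\log k}$. The case $k=1$ is settled in Section~\ref{sec:single}. Our last result shows that the cost behaves differently when batches have fewer than about $\sqrt n$ strands. Let $\mu=2$ without homopolymers and $\mu=2.5$ for unconstrained strands.

\begin{theorem}[Small batches]\label{thm:small}
There are absolute constants $c,C>0$ such that, if $b=o\big(\sqrt{n/\log(Mn)}\big)$, then in both models w.h.p.
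\[
c\,\frac{nk}{b}\le\mu nk-\cost(\cS)\le C\,\frac{nk\log(2b)}{b}.
\]
\end{theorem}

This saving is much larger than $k\sqrt{n\log k}$. For pools of polynomial size, the hypothesis on $b$ in Theorem~\ref{thm:lb} is therefore necessary up to a power of $\log n$. We do not determine the constant in Theorem~\ref{thm:fixed} for fixed $k\ge5$, the need for the logarithm in Theorem~\ref{thm:small}, or the precise crossover near $b=\sqrt n$. Our failure probabilities are $o(1)$, whereas those in the main theorems of~\cite{MRRY} are $O(1/M)$.

\subsection{Related work}

The closest work is~\cite{MRRY}, and we use several of its ideas: pairing $(\mathtt{ACGT})^*$ with its reverse, sorting strands by cost, comparing an arbitrary reference with a random walk, and biasing strands toward repeated letters. That paper also observes that a break in periodicity raises the expected cost. Elishco and Huleihel~\cite{EH} extended the first-order single batch result to general run-length constraints. Earlier, Jiang and Li~\cite{JL} showed that $n$ random quaternary words of length $n$ have expected $\SCS$ equal to $2.5n\pm O(n^{0.707})$. Lenz et al.~\cite{Lenz} lower the cost by encoding the data instead of batching it. Recent work on coding and scheduling for synthesis is surveyed in~\cite{MGY}. That survey also lists a follow-up to~\cite{MRRY} based on zero-knowledge protocols, which we have not been able to consult.

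Choosing the directions in a reference is a vector balancing problem. We choose them by a majority vote among the few worst constraints, an idea from the perceptron algorithm of Kim and Roche~\cite{KR}; see also the online majority rule of Bansal and Spencer~\cite{BS}. The appearance of $\log(M/\sqrt n)$ in place of $\log M$ parallels Spencer's discrepancy theorem~\cite{Spencer}. Our family of references adapts the classical method of quantizing a Gaussian source block by block with orthogonal codewords.

\subsection{Organization}

Section~\ref{sec:overview} fixes notation and outlines the proofs. Section~\ref{sec:single} treats one batch, and Section~\ref{sec:orth} constructs our family of references. The upper bounds on the cost in all four theorems are proved in Section~\ref{sec:ub}, and the lower bounds in Section~\ref{sec:lb}. Appendix~\ref{app:tails} states the standard inequalities we use.

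\section{Proof Overview}\label{sec:overview}

We treat both models together. Let $q=3$ without homopolymers and $q=4$ for unconstrained strands, and identify $\mathtt A,\mathtt C,\mathtt G,\mathtt T$ with consecutive residues modulo $4$. Choose an auxiliary letter $S_0$ uniformly, and put $S_i=S_{i-1}+x_i$, where the \emph{steps} $x_1,x_2,\dots$ are independent and uniform on $\{1,\dots,q\}$. Then $S=S_1\cdots S_n$ is a random strand. It is often convenient to use the whole infinite sequence.

Write $x_i=\mu+u_i+w_i$, where
\[
w_i:=\one\{x_i=3\}-\one\{x_i=1\},\qquad
u_i:=\begin{cases}0&\text{if }q=3,\\ 2\cdot\one\{x_i=4\}-\frac12&\text{if }q=4.\end{cases}
\]
These two variables are centered and uncorrelated, and $\E u_i^2=3/4$ if $q=4$. The variances $\sigma^2:=\E w_i^2$ and $v:=\operatorname{Var}x_i$ are both $2/3$ if $q=3$, and are $1/2$ and $5/4$ if $q=4$. Put
\[
U(S):=\sum_{i\le n}u_i,\qquad W(S):=\sum_{i\le n}w_i,\qquad
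\Gamma:=\sqrt{2vn\Lambda},\qquad\Delta:=\sigma\sqrt{2n\log k}.
\]
The second-order terms in Theorems~\ref{thm:ub} and~\ref{thm:lb} are $\Gamma$ and $k\Delta$.

We write $S\preceq R$, and say that $R$ \emph{prints} $S$, if $S$ is a subsequence of $R$. Let $\cost_R(S)$ be the length of the shortest prefix of $R$ that prints $S$. Let $R^+:=(\mathtt{ACGT})^*$ and $R^-:=(\mathtt{TGCA})^*$. In $R^\pm$, the distance from $S_{i-1}$ to the next occurrence of $S_i$ is $\mu+u_i\pm w_i$. The first letter costs at most $4$, so
\begin{equation}\label{eq:periodic}
\cost_{R^\pm}(S_{p+1}\cdots S_{p+N})\le3+\sum_{i=p+1}^{p+N}(\mu+u_i\pm w_i).
\end{equation}
The symbols $c$ and $C$ denote positive absolute constants that may change between occurrences. We always take $\eps$ small, and it suffices to prove each theorem with $\eps$ replaced by a constant multiple of it.

\subsection{Cost of a Single Batch}

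By~\eqref{eq:periodic}, changing direction costs $O(1)$ letters and flips the signs of the subsequent $w_i$. With $J$ changes chosen by majority vote, we can save about $\sqrt{nJ/m}$ on each of $m$ strands. We can afford $J=\sqrt n$ changes, which takes care of almost $\sqrt n$ expensive strands. The cost is then set by the remaining strands, that is, by a deviation of probability about $\sqrt n/M=e^{-\Lambda}$.

Conversely, each break in periodicity adds a constant to the typical cost. A competitive reference thus has only about $\sqrt n$ breaks, and there are only about $e^{\sqrt n}$ such references, up to logarithmic factors in the exponent. A union bound over them gives the same threshold.

\subsection{Upper Bounds for Multiple Batches}

If two references follow orthogonal sign patterns, the contributions of the $w_i$ to their costs are nearly independent Gaussians of variance $\sigma^2n$. The best of about $k$ such references should save $\Delta$. To cover all subexponential $k$, we make a constant-size choice in each of $\Theta(\log k)$ stages. Almost all strands are then batched with others that chose the same reference. The remaining strands are sorted by cost.

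\subsection{Lower Bounds for Multiple Batches}

A reference with few breaks cannot alter the contribution $U(S)$, which averages out over the pool. Selecting a $1/k$ fraction of the pool lowers the average of the remaining contribution by at most about $\Delta$. For unconstrained strands we must also recover the term $\Gamma$. We do so by a change of measure adapted to the longest reference, which shows that the two most expensive batches together exceed $5n$ by about $\Gamma$.

\section{Single batch analysis}\label{sec:single}

In this section we show that $\SCS(\cS)=\mu n+(1+o(1))\Gamma$ in both models. The two main tools, Lemmas~\ref{lem:majority} and~\ref{lem:rigid}, are used again for multiple batches.

\subsection{Upper bounds for a single batch}

\begin{theorem}\label{thm:single-ub}
Assume~\eqref{eq:pool} and fix $\eps>0$. W.h.p.\ a common supersequence of $\cS$ of length at most $\mu n+(1+\eps)\Gamma$ can be found in polynomial time.
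\end{theorem}

For an integer $L\ge1$ and a sign $e$, the \emph{block} $P_L^e$ consists of the first $L+6$ letters of $R^e$. Suppose that $p$ letters of an infinite strand have been printed. The \emph{advance} of the strand in this block is the least $N$ with $\sum_{i=p+1}^{p+N}(\mu+u_i+ew_i)\ge L$. It is a stopping time, $L/4\le N\le L$, and
\begin{equation}\label{eq:block}
L\le\mu N+\sum_{i=p+1}^{p+N}(u_i+ew_i)\le L+3.
\end{equation}
By~\eqref{eq:periodic}, the block prints the next $N$ letters. When blocks are concatenated, each one starts where the previous advance ended.

\begin{lemma}\label{lem:majority}
Let $h,J,m\ge1$ be integers and let $L=4h$. Consider finitely many independent infinite random strands, of which $m$ are designated beforehand as favored. From the first $JL$ steps of the strands one can efficiently compute a word $P=P_L^{e_1}\cdots P_L^{e_J}$ with the following property. For each strand and each $x\ge1$, with probability at least $1-e^{-x}$ its total advance $N$ satisfies
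\[
|P|-\mu N\le6J+C\sqrt{JLx}-cJ\sqrt{h/m}\cdot\one\{\text{the strand is favored}\}.
\]
\end{lemma}

\begin{proof}
We choose one sign per round. In round $t$, reveal the next $h$ steps of every strand, and let $V$ be the sum of the corresponding $mh$ values $w_i$ of the favored strands. Choose $e_t$ so that $e_tV=-|V|$. Then reveal further steps of each strand until its advance is complete. Every advance is at least $h$, so no step beyond it is revealed. The rounds are therefore independent and identically distributed.

Fix a strand, and let $Y_t$ be the sum of $u_i+e_tw_i$ over its advance in round $t$. By~\eqref{eq:block}, $|P|-\mu N\le6J+\sum_tY_t$. By optional stopping, the steps after the first $h$ contribute nothing to $\E Y_t$. If the strand is not favored, its first $h$ steps are independent of $e_t$, so $\E Y_t=0$. If it is favored, symmetry among the favored strands and H\"older's inequality give
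\[
-\E Y_t=\frac{\E|V|}{m}\ge\frac{(\E V^2)^{3/2}}{m\,(\E V^4)^{1/2}}\ge c\sqrt{h/m}.
\]
Finally, $|Y_1|\le\max_{j\le L}|\sum_{i\le j}u_i|+\max_{j\le L}|\sum_{i\le j}w_i|$. By~\eqref{eq:azuma}, $\p\{|Y_1|\ge y\}\le4e^{-cy^2/L}$, and hence $\E e^{\lambda(Y_1-\E Y_1)}\le e^{C\lambda^2L}$ for all $\lambda$. The Chernoff bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single-ub}]
Let $n_1:=\lfloor n/\log M\rfloor$. Call a strand favored if $\sum_{n_1<i\le n}(x_i-\mu)>(1+\eps)\Gamma$. Since $\Gamma=o(n)$, \eqref{eq:freedman} bounds the probability of this by $e^{-(1+\eps)\Lambda}$. The number $m$ of favored strands thus has mean at most $\sqrt n\,e^{-\eps\Lambda}$, which is at most $\sqrt n/\log^4M$ by~\eqref{eq:pool}. So w.h.p.\ $m\le\sqrt n/\log^3M$. By~\eqref{eq:azuma}, w.h.p.\ every strand of the pool also satisfies
\begin{equation}\label{eq:typical}
\max_{j\le n_1}\Big|\sum_{j<i\le n_1}(x_i-\mu)\Big|\le C\sqrt n,\qquad
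\sum_{n_1<i\le n}(x_i-\mu)\le C\sqrt{n\log M}.
\end{equation}

If $m=0$, use $R^+$. Otherwise $\log^3M\le\sqrt n$. Put $J:=\lfloor\sqrt n\rfloor$ and $h:=\lfloor n_1/(4J)\rfloor=\Theta(\sqrt n/\log M)$. The favored set is independent of the first $n_1\ge4hJ$ steps, so we may condition on it and apply Lemma~\ref{lem:majority} with $x=2\log M$. W.h.p.\ we have $|P|-\mu N\le C\sqrt n$ for all strands, and $|P|-\mu N\le-c\sqrt n\log M$ for the favored ones. The concatenation $R=PR^+$ satisfies
\[
\cost_R(S)\le\mu n+3+(|P|-\mu N)+\sum_{N<i\le n}(x_i-\mu).
\]
Since $N\le n_1$, \eqref{eq:typical} shows that this is at most $\mu n$ for favored strands and at most $\mu n+(1+\eps)\Gamma+C\sqrt n$ for the others. As $\sqrt n=o(\Gamma)$, the theorem follows.
\end{proof}

\subsection{Lower bounds for a single batch}

\begin{theorem}\label{thm:single-lb}
Assume~\eqref{eq:pool} and fix $\eps>0$. W.h.p.\ $\SCS(\cS)\ge\mu n+(1-\eps)\Gamma$.
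\end{theorem}

\begin{remark}
For $M=n$ unconstrained strands, the case studied by Jiang and Li~\cite{JL}, we obtain $\SCS(\cS)=2.5n+(1+o(1))\sqrt{1.25\,n\log n}$ w.h.p. The bounds of~\cite{MRRY} place the second-order term between $-\sqrt{21n}$ and $3\sqrt{n\log n}$.
\end{remark}

A \emph{defect} of a word $R$ is a position whose letter also occurs in one of the three preceding positions. Let $D(R)$ be the number of defects, and let $\cR(D)$ be the set of words of length at most $4n$ with at most $D$ defects. Note that every batch has a common supersequence of length $4n$.

If $t\ge4$ and none of $t-2,t-1,t$ is a defect, then $R_{t-3},\dots,R_t$ are distinct, so the first three of them determine $R_t$. Consequently
\begin{equation}\label{eq:count}
\#\{R:|R|=\ell,\ D(R)=D\}\le\binom{\ell}{D}4^{3D+3},\qquad\log|\cR(D)|\le C(D+1)\log n.
\end{equation}

\begin{lemma}\label{lem:rigid}
For any $M$ and $k$, w.h.p.\ every word $R$ of length at most $4n$ that prints at least $b$ strands of $\cS$ satisfies
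\[
|R|\ge\mu n+cD(R)-C\sqrt{n\log(2k)}-C\,\frac{n\log(2b)}{b}.
\]
In particular, if $b\ge\sqrt n\log n$, then
\begin{equation}\label{eq:rigid}
|R|\ge\mu n+cD(R)-C\sqrt{n\log(2k)}.
\end{equation}
\end{lemma}

\subsection{Lower bound proofs for a single batch}\label{sec:ranks}

Fix a finite word $R$, extend it by $R^+$, and embed an infinite random strand greedily at positions $\tau_1<\tau_2<\cdots$. Put $\tau_0=0$. The $q$ possible values of $S_i$ given $S_{i-1}$ are called \emph{admissible}. Order them by their first occurrence after $\tau_{i-1}$, and let $r_i$ be the rank of $S_i$. Given $S_0,\dots,S_{i-1}$, the rank $r_i$ is uniform on $\{1,\dots,q\}$. In particular, the ranks are independent.

A position in $(\tau_{i-1},\tau_i]$ is \emph{wasted} unless it is the first occurrence of an admissible letter after $\tau_{i-1}$. Exactly $r_i$ positions of this interval are not wasted. If $X$ is the number of wasted positions among $1,\dots,|R|$, then
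\begin{equation}\label{eq:ranks}
S\preceq R\quad\Longrightarrow\quad\sum_{i\le n}r_i+X\le|R|.
\end{equation}
Without $X$, this is the random walk comparison of~\cite{MRRY}. We now show that defects force waste.

\begin{lemma}\label{lem:waste}
Let $y:=\mu n-|R|+4^{-9}D(R)-1$. If $y\ge0$, then $\p\{S\preceq R\}\le e^{-y^2/(10n)}$.
\end{lemma}

\begin{proof}
Choose $J\ge(D(R)-7)/8$ defects $t\ge8$ whose windows $[t-7,t]$ are disjoint. Fix one such $t$, let $i$ be the first index with $\tau_i\ge t-7$, and condition on $S_0,\dots,S_i$. This determines the waste in all earlier windows. We claim that the current window contains a wasted position with conditional probability at least $p:=4^{-7}$.

If $\tau_i>t-4$, then the four positions $t-7,\dots,t-4$ lie in $(\tau_{i-1},\tau_i)$ and avoid the letter $S_i$. Two of them carry the same letter, and the later one is wasted. If $q=3$ and the window has two equal adjacent letters, then the second is always wasted.

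In the remaining case, choose $s\in[t-3,t-1]$ with $R_s=R_t$, and a letter $a$ absent from $R_s,\dots,R_t$. Put $s'=s-1$ if $q=4$ and $s'=s$ if $q=3$, so that $\tau_i\le s'$. The continuation $R_{\tau_i+1},\dots,R_{s'},a$ of the strand is admissible and has at most seven letters, so it has probability at least $p$. If it occurs, a letter is printed at $s'$ and none is printed in $(s',t]$. Position $t$ is then wasted: its letter already occurred at $s$ if $q=4$, and is inadmissible if $q=3$. This proves the claim.

For $0\le\lambda\le1/2$ it follows that $\E e^{-2\lambda X}\le(1-p(1-e^{-2\lambda}))^J\le e^{-p\lambda J}$. Also $\E e^{-2\lambda\sum_{i\le n}(r_i-\mu)}\le e^{9\lambda^2n/2}$ by~\eqref{eq:azuma}. By~\eqref{eq:ranks} and the Markov and Cauchy--Schwarz inequalities,
\[
\p\{S\preceq R\}\le\exp\big(\lambda(|R|-\mu n-pJ/2)+\tfrac94\lambda^2n\big)\le\exp\big(-\lambda y+\tfrac94\lambda^2n\big).
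\]
Take $\lambda=y/(5n)$, which is at most $1/2$ because $D(R)\le|R|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Fix the length $\ell\le4n$ and the number $D$ of defects, and hence $y$. Since $\binom\ell D\le(1+1/b)^\ell b^D$, there are at most $64\exp(4n/b+D\log(64b))$ such words. If $y\ge0$, each of them prints $b$ strands of the pool with probability at most $\binom Mbe^{-by^2/(10n)}$, and $\binom Mb\le(ek)^b$. There are $O(n^2)$ pairs $(\ell,D)$. So with probability $1-O(1/n)$, every word that prints $b$ strands has $y<0$ or
\[
\frac{y^2}{10n}\le\log(ek)+\frac{4n/b+D\log(64b)+3\log n}{b}.
\]
In both cases
\[
y\le C\Big(\sqrt{n\log(2k)}+n/b+\sqrt{Dn\log(2b)/b}+\sqrt{n\log n/b}\Big).
\]
By the AM--GM inequality, the third term contributes at most $\frac12 4^{-9}D+Cn\log(2b)/b$, and the fourth at most $C(n/b+\log n)$. Rearranging proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single-lb}]
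By~\eqref{eq:rigid} with $k=1$, it suffices to rule out words $R\in\cR(C\Gamma)$ of length at most $\mu n+(1-\eps)\Gamma$. By~\eqref{eq:ranks} and~\eqref{eq:moderate}, such a word fails to print a random strand with probability at least $e^{-(1-\eps)\Lambda}$. It therefore prints the whole pool with probability at most $\exp(-\sqrt n\,e^{\eps\Lambda})$. By~\eqref{eq:count} there are at most $\exp(C\sqrt{n\Lambda}\log n)$ such words, and~\eqref{eq:pool} makes the union bound $o(1)$.
\end{proof}

\section{Orthogonal Reference Strands}\label{sec:orth}

For a sign vector $\be=(e_1,\dots,e_K)$, let $P_L^{\be}:=P_L^{e_1}\cdots P_L^{e_K}$, and let $N(\be)$ be the total advance of a random strand in this word. The advance is almost a linear function of $\be$.

\begin{lemma}\label{lem:linear}
Fix $K$ and let $p_t:=\lfloor tL/\mu\rfloor$. Then
\[
KL-\mu N(\be)=\sum_{t=1}^K\ \sum_{p_{t-1}<i\le p_t}(u_i+e_tw_i)+\zeta,\qquad\text{where }\E\zeta^2=O_K(\sqrt L).
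\]
\end{lemma}

The proof is in Appendix~\ref{app:linear}. Now let $K$ be a power of two, and let $\be^1,\dots,\be^K$ be pairwise orthogonal sign vectors, the rows of a Hadamard matrix. By the lemma and the central limit theorem, as $L\to\infty$,
\begin{equation}\label{eq:clt}
\bigg(\frac{\mu N(\be^j)-KL}{\sqrt{KL/\mu}}\bigg)_{j\le K}\ \longrightarrow\ (g_0+\sigma g_j)_{j\le K}
\end{equation}
in distribution, with bounded second moments. Here $g_1,\dots,g_K$ are independent standard Gaussians, and $g_0$ is the centered Gaussian that comes from the $u_i$.

\begin{lemma}\label{lem:cover}
For every small $\eps>0$ there is $\eta>0$ with the following property. If $k\to\infty$ and $\log k\le\eta n$, then there is a family of $o(k)$ words, each of length at most $\ell:=\mu n-(1-4\eps)\Delta$, such that a random strand is printed by one of them with probability $1-o(1)$. That word can be found efficiently.
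\end{lemma}

\begin{proof}
We have $\E\max_{j\le K}g_j\sim\sqrt{2\log K}$ as $K\to\infty$. Fix a power of two $K\ge4$ for which this expectation exceeds $\sqrt{2(1-\eps)\log K}$. Let $N^*:=\max_jN(\be^j)$. By~\eqref{eq:clt} and uniform integrability, there is $L_0$ such that for $L\ge L_0$,
\[
\E[\mu N^*]\ge KL+\sigma\sqrt{2(1-\eps)(KL/\mu)\log K},\qquad\operatorname{Var}N^*=O_K(L).
\]
Let $J:=\lceil(1-\eps)\log k/\log K\rceil$, and let $L$ be the largest integer with $JK(L+6)\le\ell$. If $\eta$ is small enough, then
\[
JKL\ge\ell-7JK\ge\ell-\eps\Delta\ge(1-\eps)^2\mu n\qquad\text{and}\qquad L\ge L_0.
\]
The family consists of all concatenations of $J$ words of the form $P_L^{\be^j}$. Its size is $K^J\le Kk^{1-\eps}=o(k)$.

Given a strand, choose the $J$ factors in turn, each time maximizing the advance. A maximum of stopping times is a stopping time, so the total advance $N$ is a sum of $J$ independent copies of $N^*$. Therefore
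\[
\E[\mu N]\ge JKL+\sigma\sqrt{2(1-\eps)(J\log K)(JKL/\mu)}\ge\ell-\eps\Delta+(1-\eps)^2\Delta\ge\mu n+\eps\Delta.
\]
Since $\operatorname{Var}N=O_K(n)=o(\Delta^2)$, Chebyshev's inequality gives $N\ge n$ with probability $1-o(1)$.
\end{proof}

\section{Upper Bounds for Multiple Batches}\label{sec:ub}

\subsection{Batching with many references}

We first show that the sorting method of~\cite{MRRY} handles any set of leftover strands cheaply.

\begin{lemma}\label{lem:sort}
Let $M\to\infty$. W.h.p., for every $r\le k$, any $rb$ strands of $\cS$ can be efficiently split into $r$ batches of total cost at most
\begin{enumerate}
\item $2nr+Ck\sqrt n$, if $q=3$ and $r\ge2$;
\item $2.5nr+(1+\eps)\Gamma+Ck\sqrt n$, if $q=4$ and~\eqref{eq:pool} holds.
\end{enumerate}
Moreover, any $2b$ strands without homopolymers can be split into two batches of total cost at most $4n+6$.
\end{lemma}

\begin{proof}
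By Chebyshev's inequality, w.h.p.\ $\sum_{S\in\cS}|U(S)+W(S)|\le2M\sqrt n$. Sort the given strands by increasing $U+W$ and cut the list into batches. By~\eqref{eq:periodic}, each batch but the last costs at most $\mu n+3$ plus the average of $U+W$ over the next batch. For any $j<r$, the first $j$ batches therefore cost at most $\mu nj+5k\sqrt n$ in total.

If $q=4$, print the last batch with the word from Theorem~\ref{thm:single-ub}. If $q=3$, let $z$ separate the values of $W$ in the last two batches. With $R^+$ and $R^-$, respectively, these batches cost at most $2n+z+3$ and $2n-z+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Suppose first that $k\to\infty$; in both parts $\log k=o(n)$. Assign words to strands by Lemma~\ref{lem:cover}. By Markov's inequality, w.h.p.\ only $o(M)$ strands receive no word. For each word, form as many full batches as possible from its strands. This leaves fewer than $b$ strands per word, and so $o(M)$ strands in all. Their number is $rb$ for an integer $r=o(k)$. Dissolving two batches if necessary, we may assume that $r\ge2$. By Lemma~\ref{lem:sort}, the total cost is at most
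\[
\mu nk-(k-r)(1-4\eps)\Delta+Ck\sqrt n+(1+\eps)\Gamma\cdot\one\{q=4\}.
\]
As $\sqrt n=o(\Delta)$, this proves both parts when $k\to\infty$.

If $q=4$ and $k$ is bounded, use Lemma~\ref{lem:sort} with $r=k$; here $k\sqrt n$ and $k\Delta$ are $o(\Gamma)$. For a general sequence $k(n)$, keep the better of the two solutions. Every subsequence has a further subsequence on which $k$ is bounded or tends to infinity, so the bound holds w.h.p.
\end{proof}

\subsection{Batching with few batches}

\begin{proof}[Proof of the first inequality in Theorem~\ref{thm:fixed}]
Fix a power of two $K\ge k$, and let $L:=\lfloor(2n-n^{2/3})/K\rfloor$. For $\be=\pm\be^j$, Lemma~\ref{lem:linear} shows that w.h.p.\ $0\le n-N(\be)\le n^{2/3}$. By~\eqref{eq:azuma}, $\sum_{N(\be)<i\le n}w_i$ is then $o(\sqrt n)$ in probability. Together with~\eqref{eq:periodic} and Lemma~\ref{lem:linear}, this shows that w.h.p.\ the references $R_j^\pm:=P_L^{\pm\be^j}R^+$ satisfy
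\begin{equation}\label{eq:pm}
\cost_{R_j^\pm}(S)\le2n+(\pm G_j(S)+\eps)\sqrt{2n/3}\qquad\text{for all }j\le K,
\end{equation}
where $G_j:=(2n/3)^{-1/2}\sum_te^j_t\sum_{p_{t-1}<i\le p_t}w_i$. The $G_j$ converge jointly to independent standard Gaussians.

For $1\le j\le(k-1)/2$, put $k_j:=k-2j+2$. Given thresholds $y_j>0$, consider the disjoint classes
\[
\mathcal A_j^\pm:=\{S:\ |G_l(S)|<y_l\text{ for all }l<j,\ \text{ and }\ {\pm G_j(S)}\le-y_j\},
\]
omitting $\mathcal A_j^-$ if $k_j=3$. There are $k-2$ classes. If $y_j=z_{k_j}$ for all $j$, each class has limiting probability $k_j^{-1}\prod_{l<j}(1-2/k_l)=1/k$. By continuity, we can successively choose $y_j\ge z_{k_j}-\eps$ so that all the limiting probabilities equal some number slightly larger than $1/k$.

By the law of large numbers, w.h.p.\ each class contains $b$ strands of the pool that satisfy~\eqref{eq:pm}. These form a batch of cost at most $2n-(z_{k_j}-2\eps)\sqrt{2n/3}$. The values $z_{k_j}$ sum to $\gamma_k$ over the classes. The remaining $2b$ strands cost at most $4n+6$ by Lemma~\ref{lem:sort}.
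\end{proof}

\begin{remark}
Without homopolymers, the saving $2nk-\cost(\cS)$ is w.h.p.\ $\Theta\big(k\sqrt{n\min\{\log k,n\}}\big)$ for all $k\ge3$ and $b\ge\sqrt n\log n$, with no upper limit on $k$ or $M$. It is at most this by~\eqref{eq:rigid} and the trivial bound $2nk$. It is at least this by Theorem~\ref{thm:fixed} for bounded $k$. For $k\to\infty$, repeat the proof of Theorem~\ref{thm:ub}, applying Lemma~\ref{lem:cover} with $\min\{k,\lfloor e^{\eta n}\rfloor\}$ in place of $k$.
\end{remark}

\subsection{Batching with small batches}

\begin{proof}[Proof of the first inequality in Theorem~\ref{thm:small}]
Partition the pool without looking at it. Apply Lemma~\ref{lem:majority} to each batch with all $b$ strands favored. Take $h=Ab$, where the absolute integer constant $A$ satisfies $c\sqrt A\ge9$ for the $c$ of that lemma. Take $L=4h$, $J=\lceil\mu n/(L+8)\rceil=\Theta(n/b)$, and $x=\log(Mn)$. By hypothesis, $L$ and $\sqrt{JLx}$ are $o(J)$. So with probability at least $1-1/n$, every strand satisfies $\mu N\ge|P|+2J=J(L+8)\ge\mu n$ and is printed in full. Each batch then costs at most $|P|\le\mu n+L+8-2J\le\mu n-J$.
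\end{proof}

\section{Lower Bounds}\label{sec:lb}

The second inequality in Theorem~\ref{thm:small} is immediate from Lemma~\ref{lem:rigid}, since in that range $\sqrt{n\log(2k)}=o(n/b)$. From now on we assume that $b\ge\sqrt n\log n$, and we work on the event where~\eqref{eq:rigid} holds. Write $\overline U(\cB)$ for the average of $U$ over a set $\cB$ of strands. Theorem~\ref{thm:lb} follows from two lemmas.

\begin{lemma}\label{lem:each}
Let $\log k=o(n)$. W.h.p.\ every $\cB\subseteq\cS$ of size $b$ satisfies
\[
|\overline U(\cB)|\le3\sqrt{n\log(ek)}\qquad\text{and}\qquad
\SCS(\cB)\ge\mu n+\overline U(\cB)-(1+\eps)\Delta-C\sqrt n.
\]
\end{lemma}

\begin{lemma}\label{lem:top}
Let $q=4$, assume~\eqref{eq:pool}, and let $2\le k\le\Lambda$. W.h.p., in every partition the two most expensive batches have total cost at least $5n+(1-3\eps)\Gamma$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
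Every partition satisfies $\sum_j\overline U(\cB_j)=k\overline U(\cS)$, and this is w.h.p.\ at least $-k\sqrt n$ by Chebyshev's inequality. Summing Lemma~\ref{lem:each} over the batches gives
\[
\cost(\cS)\ge\mu nk-(1+\eps)k\Delta-Ck\sqrt n.
\]
This proves part 1. It also proves part 2 for $k>\Lambda$, because then $\Gamma+k\sqrt n=o(k\Delta)$. The case $k=1$ is Theorem~\ref{thm:single-lb}.

For $2\le k\le\Lambda$, apply Lemma~\ref{lem:top} to the two most expensive batches and Lemma~\ref{lem:each} to the others. The averages $\overline U(\cB_j)$ of the others sum to at least $-k\sqrt n-6\sqrt{n\log(ek)}\ge-Ck\sqrt n$. Hence
\[
\cost(\cS)\ge2.5nk+(1-3\eps)\Gamma-(1+\eps)k\Delta-Ck\sqrt n.
\]
Since $\Lambda\to\infty$, we have $k\sqrt n=o(\Gamma+k\Delta)$ uniformly in $k$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:each}}

We first split the rank $r_i$ of Section~\ref{sec:ranks} in the same way as the step $x_i$. Fix $R$. Order the three letters other than $S_{i-1}$ by their first occurrence after $\tau_{i-1}$. Let $\xi_i$ be $-1$, $0$, or $1$ according as $S_i$ is the first, second, or third of them, and let $\xi_i=0$ if $S_i=S_{i-1}$. Given the past, $(u_i,\xi_i)$ has the same law as $(u_i,w_i)$.

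Call step $i$ \emph{regular} if the identity
\begin{equation}\label{eq:regular}
r_i=\mu+u_i+\xi_i
\end{equation}
holds for every admissible value of $S_i$. Regularity is determined by the past. For $q=3$ every step is regular. For $q=4$, suppose that $t=\tau_{i-1}\ge1$ and that none of $t+1,\dots,t+4$ is a defect of the extended word. Then $R_{t+1},\dots,R_{t+4}$ are distinct and $R_{t+4}=R_t=S_{i-1}$, so the step is regular. Extending $R$ adds at most three defects, and the $\tau_i$ are distinct. Thus every strand has at most $4D(R)+13$ irregular steps.

\begin{proof}[Proof of Lemma~\ref{lem:each}]
Let $s:=3\sqrt{n\log(ek)}$. For a fixed set of $b$ indices, \eqref{eq:azuma} gives $\p\{|\overline U(\cB)|>s\}\le2(ek)^{-2b}$. There are at most $(ek)^b$ sets, so the first assertion holds w.h.p.

The second assertion then needs proof only when a shortest common supersequence $R$ of $\cB$ has length at most $\mu n+s$. In that case~\eqref{eq:rigid} gives $R\in\cR(D_0)$ with $D_0=C\sqrt{n\log(2k)}=o(n)$. Put $Z_R(S):=\sum_{i\le n}(r_i-\mu-u_i)$. Averaging~\eqref{eq:ranks} over $\cB$ gives
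\[
|R|\ge\mu n+\overline U(\cB)+\frac1b\sum_{S\in\cB}Z_R(S).
\]
Now fix $R\in\cR(D_0)$ and a set of $b$ indices. Reveal the strands one after another, letter by letter. The last sum is then a martingale with increments bounded by $3$. By~\eqref{eq:regular}, its conditional variances always sum to at most $b(\sigma^2n+CD_0)$. For $t=o(n)$, \eqref{eq:freedman} yields
\[
\p\Big\{\frac1b\sum_{S\in\cB}Z_R(S)\le-t\Big\}\le\exp\Big(-(1-o(1))\frac{bt^2}{2\sigma^2n}\Big).
\]
By~\eqref{eq:count} and $b\ge\sqrt n\log n$, the word and the indices can be chosen in at most $\exp\big(b(\log k+C\sqrt{\log(2k)})\big)$ ways. Take $t=(1+\eps)\sigma\sqrt{2n}\,(\sqrt{\log k}+C')$ with a large absolute constant $C'$. The union bound is then at most $e^{-b}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:top}}

Let $R_1,\dots,R_k$ be shortest common supersequences of the batches, of lengths $2.5n+t_j$ with $t_1\ge\dots\ge t_k$. Suppose that $t_1+t_2\le(1-3\eps)\Gamma$, and put $\Gamma':=(1-2\eps)\Gamma$. Since $k\le\Lambda$, \eqref{eq:rigid} gives $t_2\ge-\eps\Gamma$. Hence $t_1\le\Gamma'$, and~\eqref{eq:rigid} shows that all the $R_j$ lie in $\cR(C\Gamma)$. If $t_2>\Gamma'/5$, then $t_1\le4\Gamma'/5$ and $t_2\le\Gamma'/2$. So for one of the two pairs $(a_1,a_2)\in\{(1,\frac15),(\frac45,\frac12)\}$,
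\begin{equation}\label{eq:lengths}
|R_1|\le2.5n+a_1\Gamma',\qquad|R_j|\le2.5n+a_2\Gamma'\quad\text{for }j\ge2.
\end{equation}
Both pairs satisfy
\begin{equation}\label{eq:pairs}
\tfrac13(a_1+a_2)^2+\tfrac12(a_1-a_2)^2\le\tfrac45.
\end{equation}

\begin{claim}\label{clm:tilt}
For large $n$ and any fixed $R_1,\dots,R_k\in\cR(C\Gamma)$ satisfying~\eqref{eq:lengths}, the event $F$ that none of them prints $S$ has probability at least $e^{-(1-\eps)\Lambda}$.
\end{claim}

\begin{proof}
Write $r_i^j$ and $\xi_i^j$ for the variables associated with $R_j$, and $\E_i$ for expectation under $\p$ given $S_0,\dots,S_{i-1}$. Let $\delta:=(1-\eps)\Gamma/n=o(1)$ and
\[
f_i:=\delta\Big(\tfrac23(a_1+a_2)\,u_i+(a_1-a_2)\,\xi_i^1\Big).
\]
As $\E_if_i=0$ and $f_i=O(\delta)$, the density $\prod_{i\le n}(1+f_i)$ defines a probability measure $\Q$ on $S_0,\dots,S_n$.

Under $\Q$, the conditional mean of $r_i^j-\mu$ is $\E_i[f_i(r_i^j-\mu)]$, which is always $O(\delta)$. If step $i$ is regular for $R_j$, it equals
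\[
\E_i[f_i(u_i+\xi_i^j)]=\delta\Big(\frac{a_1+a_2}2+(a_1-a_2)\,\E_i[\xi_i^1\xi_i^j]\Big).
\]
Here $\E_i[\xi_i^1\xi_i^j]$ equals $1/2$ for $j=1$, and is at least $-1/2$ for every $j$ by Cauchy--Schwarz. The conditional mean is therefore $\delta a_1$ for $j=1$ and at least $\delta a_2$ for $j\ge2$.

Each word has only $O(\Gamma)=o(n)$ irregular steps. By~\eqref{eq:lengths}, the conditional means of $r_1^j,\dots,r_n^j$ thus always sum to at least $|R_j|+\eps\Gamma/10$. Now~\eqref{eq:ranks} and~\eqref{eq:azuma} give
\[
\Q(F)\ge1-2ke^{-c\eps^2\Lambda}=1-o(1).
\]

By~\eqref{eq:pairs}, $\E_if_i^2\le\frac45\delta^2$. Since $\Gamma^2=2.5n\Lambda$, the relative entropy satisfies
\[
\mathrm{KL}(\Q\,\|\,\p)=\sum_{i\le n}\E_{\Q}\,\E_i[(1+f_i)\log(1+f_i)]\le(1+o(1))\tfrac25n\delta^2=(1+o(1))(1-\eps)^2\Lambda.
\]
The claim follows from~\eqref{eq:entropy}.
\end{proof}

By the claim, a fixed tuple of such words prints every strand of the pool with probability at most $\exp(-\sqrt n\,e^{\eps\Lambda})$. By~\eqref{eq:count} and $k\le\Lambda$, there are at most $\exp(C\Lambda^{3/2}\sqrt n\log n)$ tuples. By~\eqref{eq:pool} the union bound is $o(1)$, which proves Lemma~\ref{lem:top}.\qed

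\subsection{Proof of the second inequality in Theorem~\ref{thm:fixed}}

Here $q=3$ and $k$ is fixed. Let the references $R_j$ of an optimal partition have lengths $2n+t_j\sqrt{2n/3}$, with $t_1\ge\dots\ge t_k$. We may assume that $\sum_jt_j\le0$. Then~\eqref{eq:rigid} shows that all the $t_j$ are $O_k(1)$ and that all the $R_j$ lie in $\cR(D_1)$, where $D_1=O_k(\sqrt n)$. By~\eqref{eq:count}, $|\cR(D_1)|=e^{o(M)}$. It suffices to show that w.h.p.
\begin{equation}\label{eq:goal}
t_k\ge-z_k-\eps\qquad\text{and}\qquad t_1+t_2\ge-4\eps.
\end{equation}

By~\eqref{eq:ranks} and the central limit theorem, a word of length at most $2n-(z_k+\eps)\sqrt{2n/3}$ prints a random strand with probability at most $\Phi(-z_k-\eps)+o(1)$. Since $\Phi(-z_k-\eps)<1/k$, it prints $M/k$ strands of the pool with probability $e^{-\Omega(M)}$. A union bound over $\cR(D_1)$ proves the first part of~\eqref{eq:goal}.

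If the second part fails, then $a:=-t_2-2\eps$ lies in $[0,z_k]$, and
\begin{equation}\label{eq:short}
t_1\le a-2\eps,\qquad t_j\le-a-2\eps\quad\text{for }j\ge2.
\end{equation}
We show that any fixed words with such lengths all fail to print $S$ with probability at least some $p=p(k,\eps)>0$. This finishes the proof, since $|\cR(D_1)|^ke^{-pM}=o(1)$.

At step $i$, the past determines permutations $\pi_1=\mathrm{id},\pi_2,\dots,\pi_k$ of $\{1,2,3\}$ with $r_i^j=\pi_j(r_i^1)$. Call this list the \emph{type} of the step. We generate the strand by the standard device of stacks. For each of the $6^{k-1}$ types, prepare an independent sequence of independent uniform elements of $\{1,2,3\}$. At each step, take $r_i^1$ to be the first unused entry in the sequence for the current type. The resulting strand has the correct law.

Put $\theta:=a\sqrt{3/(2n)}$. Consider the event that, for every type, every $m\le n$, and every $r\in\{1,2,3\}$, the number of occurrences of $r$ among the first $m$ entries is within $6^{-k}\eps\sqrt n$ of $\frac m3(1+\theta(r-2))$. By Donsker's theorem, the centered and rescaled counts of each sequence converge to a nondegenerate Brownian motion in the plane of vectors with sum zero. Our event asks each of them to stay near a linear path in that plane, which Brownian motion does with positive probability. So the event has probability at least some $p>0$ for large $n$. Halving the tolerance and using a finite net makes $p$ uniform in $a\in[0,z_k]$.

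On this event, a type that is used $m$ times contributes to $\sum_i(r_i^j-2)$ at least
\[
\frac{m\theta}3\sum_{r=1}^3(r-2)(\pi_j(r)-2)-2\cdot6^{-k}\eps\sqrt n.
\]
The sum over $r$ equals $2$ for $j=1$ and is at least $-2$ for all $j$. Adding over the types, we get
\[
\sum_{i\le n}r_i^1\ge2n+a\sqrt{2n/3}-\eps\sqrt n,\qquad
\sum_{i\le n}r_i^j\ge2n-a\sqrt{2n/3}-\eps\sqrt n.
\]
By~\eqref{eq:short} and~\eqref{eq:ranks}, none of the words prints $S$.\qed

\appendix

\section{Standard tail bounds}\label{app:tails}

Let $(Z_j)_{j\le n}$ be a martingale with $Z_0=0$ and increments bounded in absolute value by $a$. The Hoeffding--Azuma inequality (see~\cite{BLM}), combined with Doob's maximal inequality, gives
\begin{equation}\label{eq:azuma}
\E e^{\lambda Z_n}\le e^{\lambda^2a^2n/2},\qquad\p\Big\{\max_{j\le n}|Z_j|\ge t\Big\}\le2e^{-t^2/(2a^2n)}.
\end{equation}
If the conditional variances of the increments always sum to at most $V$, Freedman's inequality~\cite{Freedman} gives
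\begin{equation}\label{eq:freedman}
\p\{Z_n\ge t\}\le\exp\Big(-\frac{t^2}{2(V+at/3)}\Big).
\end{equation}
Suppose that the increments are independent and have a fixed law of variance $v>0$. If $t/\sqrt n\to\infty$ and $t=o(n)$, the moderate deviation principle~\cite[Theorem 3.7.1]{DZ} gives
\begin{equation}\label{eq:moderate}
\p\{Z_n>t\}=\exp\Big(-(1+o(1))\frac{t^2}{2vn}\Big).
\end{equation}
Finally, for probability measures $\p,\Q$ and an event $F$, the data processing inequality for relative entropy, applied to $\one_F$, gives
\begin{equation}\label{eq:entropy}
\Q(F)\log\frac1{\p(F)}\le\mathrm{KL}(\Q\,\|\,\p)+\log2.
\end{equation}

\section{Proof of Lemma~\ref{lem:linear}}\label{app:linear}

Let $N_t$ be the total advance after $t$ blocks, with $N_0=0$. These are stopping times bounded by $KL$. Summing~\eqref{eq:block} gives
\begin{equation}\label{eq:sumblocks}
tL-\mu N_t=\sum_{s=1}^t\ \sum_{N_{s-1}<i\le N_s}(u_i+e_sw_i)+O(K).
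\end{equation}
The double sum is a martingale with at most $KL$ bounded increments, so $\E|N_t-p_t|=O_K(\sqrt L)$ for all $t\le K$. Replacing the range $N_{s-1}<i\le N_s$ by $p_{s-1}<i\le p_s$ changes the inner sum by
\[
\sum_i\big(\one\{p_{s-1}<i\le p_s\}-\one\{N_{s-1}<i\le N_s\}\big)(u_i+e_sw_i).
\]
The coefficient of the $i$th term is determined by $x_1,\dots,x_{i-1}$, so the terms are orthogonal. The second moment of this change is therefore at most
\[
v\,\E\big[|N_{s-1}-p_{s-1}|+|N_s-p_s|\big]=O_K(\sqrt L).
\]
Making these $K$ replacements in~\eqref{eq:sumblocks} with $t=K$ proves the lemma.\qed

\end{document}
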